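\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\rd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{{\bf x}}
\newcommand{\bq}{{\bf q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cE}{{\cal E}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{A Short Proof of Convergence to the Gross-Pitaevskii \\ Hierarchy for Weakly Coupled Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ bosons on the three dimensional torus with pair interaction
$N^{-1}a^{-3}V(x/a)$, where $a=N^{-\eps}$. Elgart, Erd\H os, Schlein and Yau
showed that, for $0<\eps<3/5$, the marginal densities have limit points which
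obey Sobolev bounds in all particles and solve the Gross-Pitaevskii hierarchy
with coupling constant $\int V$. We give a short, self-contained proof of their
theorem that needs no higher order energy estimate. The Sobolev bounds come from
pairing one power of the Hamiltonian with a finite rank operator, and the
convergence of the interaction term comes from the kinetic energy bound and the
permutation symmetry. The proof covers the whole range $0<\eps<1$ and gives
convergence in trace norm.
\end{abstract}

\section{Introduction}

Let $N$ bosons move on the unit torus $\Lambda=\R^3/\Z^3$. Fix a smooth, even,
compactly supported function $V\geq 0$ on $\R^3$, let $V_a$ be the periodization
of $a^{-3}V(x/a)$, and write $V_{j\ell}=V_a(x_j-x_\ell)$. The
Hamiltonian\footnote{Each pair is counted once. The sum is written over $i\neq j$
in \cite{EESY}, but the limiting hierarchy and the coupling constant there are
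those of (\ref{eq:ham}). Evenness is no restriction, since a permutation
symmetric interaction sees only the even part of $V$.}
\begin{equation}\label{eq:ham}
H_N=-\sum_{j=1}^N\Delta_j+\frac1N\sum_{j<\ell}V_{j\ell}
\end{equation}
acts on the space $L^2_s(\Lambda^N)$ of symmetric wave functions. We take
$a=N^{-\eps}$, so that $V_a$ tends to $b\,\delta$ with $b=\int V$.

A density matrix $\gamma_{N,0}$ on $L^2_s(\Lambda^N)$ evolves into
$\gamma_{N,t}=e^{-itH_N}\gamma_{N,0}e^{itH_N}$. Its marginal
$\gamma^{(k)}_{N,t}$ is the partial trace over the last $N-k$ particles, and is
set equal to zero for $k>N$. The marginals obey the BBGKY hierarchy
\begin{equation}\label{eq:BBGKY}
\begin{split}
i\partial_t\gamma^{(k)}_{N,t}={}&\sum_{j\leq k}[-\Delta_j,\gamma^{(k)}_{N,t}]
+\frac1N\sum_{j<\ell\leq k}[V_{j\ell},\gamma^{(k)}_{N,t}]\\
&+\frac{N-k}{N}\sum_{j\leq k}\tr_{k+1}[V_{j,k+1},\gamma^{(k+1)}_{N,t}] .
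\end{split}
\end{equation}
Its formal limit is the Gross-Pitaevskii (GP) hierarchy
\begin{equation}\label{eq:GPH}
i\partial_t\gamma^{(k)}_{t}=\sum_{j\leq k}[-\Delta_j,\gamma^{(k)}_{t}]
+b\sum_{j\leq k}\tr_{k+1}[\delta(x_j-x_{k+1}),\gamma^{(k+1)}_{t}] ,
\end{equation}
which is solved by $|\phi_t\rangle\langle\phi_t|^{\otimes k}$ when
$i\partial_t\phi_t=-\Delta\phi_t+b|\phi_t|^2\phi_t$.

Elgart, Erd\H os, Schlein and Yau \cite{EESY} justified this limit for
$\eps<3/5$, following the strategy of Spohn \cite{Sp}. Their proof rests on the
higher order energy estimate
\begin{equation}\label{eq:old}
(H_N+N)^k\geq c^kN^k\,S_1^2\cdots S_k^2,\qquad S_j=(1-\Delta_j)^{1/2},
\end{equation}
of a type introduced in \cite{EY}. To prove it one commutes derivatives through
$V_a$ and absorbs the resulting negative powers of $a$. This step is the source of
the exponent $3/5$.

Our purpose is to prove the theorem of \cite{EESY} without (\ref{eq:old}) or any
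other unregularized higher order Sobolev bound at finite $N$. Two observations
make this possible.

First, the Sobolev bound is claimed only for the limit points, so we may cut off
the momenta in $S_1^2\cdots S_k^2$ and remove the cutoff after $N\to\infty$. With
the cutoff in place, the interactions involving the first $k$ particles contribute
$O(1)$, against a main term of order $N$. The other interactions have the right
sign. This gives the bound in a few lines, whatever the value of $a$
(Proposition \ref{prop:energy}).

Second, by symmetry the particle $k+1$ in (\ref{eq:BBGKY}) can be replaced by an
average over $N-k$ particles. After this averaging, the kinetic energy alone shows
that large momentum transfers are negligible as soon as $Na\to\infty$
(Proposition \ref{prop:tail}). What remains is a finite sum of matrix elements,
which passes to the limit.

The later derivations of the GP hierarchy from (\ref{eq:BBGKY}) known to us keep
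(\ref{eq:old}) or refine it. It is used in \cite{ESY1}, in a two dimensional form
in \cite{KSS}, and through \cite{EESY} in \cite{So}. At $\eps=1$ the coupling
constant becomes $8\pi$ times the scattering length of $V$, and Erd\H os, Schlein
and Yau \cite{ESY2,ESY3} obtain the Sobolev bounds on $\R^3$ from higher order
energy estimates with cutoffs in configuration space. They also point out in
\cite{ESY2} that their method reaches all $\eps<1$ for small potentials. Chen and
Holmer \cite{CH} treat $\eps\leq1$ on $\R^3$, assuming energy bounds for marginals
from which the correlations have been divided out.

Several of our ingredients have precedents. The idea that each power of $H_N/N$
controls one more particle is that of \cite{EY,EESY}. Placing a smooth projection
next to the potential, averaging over the partner particle before using the Schwarz
inequality, and trading the singularity of $V_a$ for one derivative are devices of
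Pickl \cite{P}. He uses them in a Gr\"onwall argument for initial data condensed in
a regular orbital, and Proposition \ref{prop:tail} can be seen as a Fourier version
that needs no condensate. For potentials independent of $N$, compactness arguments
for general initial states have been developed through Wigner measures; see
\cite{AN,R}. We have not found the induction of Proposition \ref{prop:energy} in
the literature.

Uniqueness for (\ref{eq:GPH}) on the torus, left open in \cite{EESY}, was settled
by Sohinger \cite{So}. It is not part of the theorem and we do not discuss it. No
result of the papers just cited is used below.

\section{The Main Result}

We first recall the topology used in \cite{EESY}. Operators are identified with
their kernels, and $\bx_k=(x_1,\dots,x_k)$. For operators, $\|\cdot\|_1$ and
$\|\cdot\|_2$ are the trace and Hilbert-Schmidt norms. For kernels we write
\[
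\langle J,F\rangle=\int\rd\bx_k\rd\bx_k'\,J(\bx_k;\bx_k')F(\bx_k;\bx_k'),
\qquad F^*(\bx_k;\bx'_k)=\overline{F(\bx'_k;\bx_k)} .
\]
Let $H_-$ consist of the sequences $\Gamma=\{\gamma^{(k)}\}_{k\geq1}$ with
$\sum_k2^{-k}\|\gamma^{(k)}\|_2<\infty$. It is the dual of the space $H_+$ of
sequences $\{J^{(k)}\}$ with $2^k\|J^{(k)}\|_2\to0$, normed by
$\sup_k2^k\|J^{(k)}\|_2$. Choose a dense sequence $J_i$ in the unit ball of $H_+$.
On the space $C([0,T],H_-)$ of weak$*$ continuous paths, put
\[
\wh\rho(\Gamma,\wt\Gamma)=\sup_{t\in[0,T]}\sum_{i\geq1}2^{-i}
\Big|\sum_{k\geq1}\big\langle\overline{J_i^{(k)}},
\gamma^{(k)}_t-\wt\gamma^{(k)}_t\big\rangle\Big| .
\]
All we need about this metric is the evident bound
\begin{equation}\label{eq:metric}
\wh\rho(\Gamma,\wt\Gamma)\leq\sum_{k\geq1}2^{-k}\sup_{t\in[0,T]}
\|\gamma^{(k)}_t-\wt\gamma^{(k)}_t\|_1 .
\end{equation}

\begin{theorem}\label{thm:main}
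Let $V$ be as above, let $a=N^{-\eps}$ with $0<\eps<1$, and let $T>0$. Suppose
that, for some constant $E>0$,
\begin{equation}\label{eq:ass}
\tr H_N^m\gamma_{N,0}\leq (EN)^m\qquad\text{for all $N$ and all $m\geq1$.}
\end{equation}
Put $\Gamma_{N,t}=\{\gamma^{(k)}_{N,t}\}_{k\geq1}$. Then the following hold.
\begin{itemize}
\item[i)] The sequence $\Gamma_{N,t}$ is relatively compact in
$(C([0,T],H_-),\wh\rho)$. If $\Gamma_{\infty,t}=\{\gamma^{(k)}_{\infty,t}\}$ is
any limit point, then along a subsequence
\begin{equation}\label{eq:strong}
\sup_{t\in[0,T]}\|\gamma^{(k)}_{N,t}-\gamma^{(k)}_{\infty,t}\|_1\to0
\qquad\text{for every $k$.}
\end{equation}
\item[ii)] Every limit point satisfies, for all $k\geq1$ and $t\in[0,T]$,
\[
\tr\big|S_1\cdots S_k\,\gamma^{(k)}_{\infty,t}\,S_k\cdots S_1\big|\leq(E+1)^k .
\]
\item[iii)] $\gamma^{(k)}_{\infty,t}\geq0$ and $\tr\gamma^{(k)}_{\infty,t}=1$ for
all $k\geq1$ and $t\in[0,T]$.
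\item[iv)] Let $h\in C_0^\infty(\R^3)$ with $\int h=1$, and let $h_r$ be the
periodization of $r^{-3}h(x/r)$. For $j\leq k$ and $t\in[0,T]$, the limit
\begin{equation}\label{eq:D}
\begin{split}
D^{(k)}_{j,t}(\bx_k;\bx'_k)=\lim_{r,r'\to0}\int\rd x_{k+1}\rd x'_{k+1}\,
&h_r(x'_{k+1}-x_{k+1})\,h_{r'}(x_{k+1}-x_j)\\
&\times\gamma^{(k+1)}_{\infty,t}(\bx_k,x_{k+1};\bx'_k,x'_{k+1})
\end{split}
\end{equation}
exists in $L^1(\Lambda^k\times\Lambda^k)$, hence weakly in $W^{-1,1}$, and does not
depend on $h$. It defines $\gamma^{(k+1)}_{\infty,t}(\bx_k,x_j;\bx'_k,x_j)$. With
$x_j'$ in place of $x_j$ the limit is $(D^{(k)}_{j,t})^*$.
\item[v)] $\Gamma_{\infty,t}$ solves (\ref{eq:GPH}). That is, for all $k\geq1$,
$t\in[0,T]$ and $J\in W^{2,\infty}(\Lambda^k\times\Lambda^k)$,
\begin{equation}\label{eq:weak}
\begin{split}
\langle J,\gamma^{(k)}_{\infty,t}\rangle=\langle J,\gamma^{(k)}_{\infty,0}\rangle
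&-i\sum_{j\leq k}\int_0^t\rd s\,
\big\langle(-\Delta_{x_j}+\Delta_{x'_j})J,\gamma^{(k)}_{\infty,s}\big\rangle\\
&-ib\sum_{j\leq k}\int_0^t\rd s\,
\big\langle J,D^{(k)}_{j,s}-(D^{(k)}_{j,s})^*\big\rangle .
\end{split}
\end{equation}
\end{itemize}
\end{theorem}

This contains Theorem 2.1 of \cite{EESY}, where $\eps<3/5$ and the limits in i)
and iv) are weak. The proof of i)--iv) uses no relation between $a$ and $N$, so
these parts hold also for $\eps=1$. The proof of v) uses only that $a\to0$ and
$Na\to\infty$.

\section{Energy Estimates}

Let $\cE_N\subset L^2_s(\Lambda^N)$ be the spectral subspace of $H_N$ for the
interval $[0,EN]$. It is finite dimensional and consists of smooth functions, so
no domain questions arise. Inner products are written $(\cdot,\cdot)$.

Momenta range over $2\pi\Z^3$, and $e_{\bq}=e^{i\bq\cdot\bx_k}$ for
$\bq=(q_1,\dots,q_k)$. We call an operator $J$ on $L^2(\Lambda^k)$
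\emph{band limited} if it is a finite linear combination of the operators
$|e_{\bq}\rangle\langle e_{\bq'}|$. It acts on $L^2(\Lambda^N)$ through the first
$k$ variables. Constants may depend on $V$, on $E$ and on their subscripts, but
never on $N$, $a$ or $t$.

\begin{lemma}\label{lm:basic}
Let $N\geq2$ and let $\psi\in\cE_N$ be normalized. Then $\|\nabla_1\psi\|^2\leq E$.
If $J$ is band limited on $k$ particles, $j\leq k$ and $\ell\neq j$, then
$|(J\psi,V_{j\ell}\psi)|\leq C_J$.
\end{lemma}

\begin{proof}
By symmetry, $N\|\nabla_1\psi\|^2+\frac{N-1}2(\psi,V_{12}\psi)\leq EN$. This gives
the first claim, and also $\|V_{j\ell}^{1/2}\psi\|^2\leq4E$. For the second claim we
may take $J=|e_{\bq}\rangle\langle e_{\bq'}|$. Then $|J\psi|$ does not depend on
$x_j$, and integrating over $x_j$ gives
$\|V_{j\ell}^{1/2}J\psi\|^2=b\|J\psi\|^2\leq b$. Now apply the Schwarz inequality.
\end{proof}

The next proposition takes the place of (\ref{eq:old}). Fix $M\geq1$. Let $A_j$ be
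$S_j^2$ times the projection onto momenta $|q_j|\leq M$, and put
$B_k=A_1\cdots A_k$ and $B_0=1$. For $k\geq1$ the operator $B_k$ is nonnegative and
band limited.

\begin{proposition}\label{prop:energy}
Let $m_k(N)$ be the maximum of $(\psi,B_k\psi)$ over normalized $\psi\in\cE_N$. Then
$\limsup_{N\to\infty}m_k(N)\leq(E+1)^k$ for all $k$ and $M$.
\end{proposition}

\begin{proof}
Let $\psi\in\cE_N$ be normalized. The vector $\phi=(H_N+N)\psi$ lies in $\cE_N$
again, and $\|\phi\|\leq(E+1)N$. The Schwarz inequality for the nonnegative form
$B_k$ therefore gives
\[
|(B_k\psi,\phi)|\leq(\psi,B_k\psi)^{1/2}(\phi,B_k\phi)^{1/2}\leq(E+1)N\,m_k(N).
\]
On the other hand,
\[
(B_k\psi,\phi)=\sum_{j=1}^N(B_k\psi,S_j^2\psi)
+\frac1N\sum_{j<\ell}(B_k\psi,V_{j\ell}\psi).
\]
Each $S_j^2$ commutes with $B_k$, so all terms of the first sum are nonnegative.
Those with $j>k$ are at least $(\psi,B_kA_j\psi)=(\psi,B_{k+1}\psi)$. In the second
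sum the terms with $j>k$ are nonnegative, because $V_{j\ell}\geq0$ then commutes
with $B_k$. There are at most $kN$ other terms, and each is bounded in modulus by
$C_{k,M}$, by Lemma \ref{lm:basic}. Taking real parts and maximizing over $\psi$,
we get
\[
(N-k)\,m_{k+1}(N)\leq(E+1)N\,m_k(N)+k\,C_{k,M}.
\]
Since $m_0=1$, the claim follows by induction on $k$.
\end{proof}

We turn to large momentum transfers. With
$\wh V(\xi)=\int_{\R^3}V(x)e^{-i\xi\cdot x}\rd x$ we have
\begin{equation}\label{eq:Vhat}
V_a(x)=\sum_p\wh V(ap)\,e^{ip\cdot x},\qquad \wh V(0)=b,\qquad
|\wh V(\xi)|\leq\frac{C}{1+|\xi|} .
\end{equation}
The series converges uniformly, since $V$ is smooth.

\begin{proposition}\label{prop:tail}
Let $J$ be band limited on $k$ particles, $j\leq k$, $n=N-k\geq2$ and $R\geq1$. For
normalized $\psi\in\cE_N$ put $c(p)=(\psi,Je^{ip\cdot(x_j-x_{k+1})}\psi)$. Then
\[
\sum_{|p|>R}|\wh V(ap)\,c(p)|\leq C_J\Big(\frac1{na}+\frac1{\sqrt R}\Big)^{1/2}.
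\]
\end{proposition}

\begin{proof}
We may take $J=|e_{\bq}\rangle\langle e_{\bq'}|$. Let
$\psi_{\bq}=\int\rd\bx_k\,\overline{e_{\bq}}\,\psi$, a function of
$x_{k+1},\dots,x_N$. Let $\bq'(p)$ be $\bq'$ with $q'_j$ replaced by $q'_j-p$. By
symmetry we may replace $e^{-ip\cdot x_{k+1}}$ in $c(p)$ by the average
$\sigma_p=n^{-1}\sum_{\ell>k}e^{-ip\cdot x_\ell}$. Hence
\[
|c(p)|=|(\psi_{\bq},\sigma_p\psi_{\bq'(p)})|\leq\|\sigma_p\psi\|\,\|\psi_{\bq'(p)}\|.
\]
By Parseval's identity and Lemma \ref{lm:basic},
$\sum_p|p|^2\|\psi_{\bq'(p)}\|^2\leq2|q_j'|^2+2E$. The Schwarz inequality in $p$
now gives
\begin{equation}\label{eq:CS}
\Big(\sum_{|p|>R}|\wh V(ap)\,c(p)|\Big)^2
\leq C_J\sum_{|p|>R}\frac{|\wh V(ap)|^2}{|p|^2}\,\|\sigma_p\psi\|^2 .
\end{equation}
Let $g$ be the probability density of $x_1-x_2$ under $|\psi|^2$. Expanding
$|\sigma_p|^2$ and using the symmetry once more, we find
\[
\|\sigma_p\psi\|^2=\frac1n+\frac{n-1}{n}\,\wh g(p)\leq\frac1n+|\wh g(p)| .
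\]
By Lemma \ref{lm:sob} i), $\|g\|_{L^2}\leq C(E+1)$. Therefore, by
(\ref{eq:Vhat}), the sum on the right of (\ref{eq:CS}) is at most
\[
\frac Cn\sum_{p\neq0}\frac1{|p|^2(1+a|p|)^2}
+C\|g\|_{L^2}\Big(\sum_{|p|>R}\frac1{|p|^4}\Big)^{1/2}
\leq\frac C{na}+\frac C{\sqrt R}.
\]
In the last step the first sum is split at $|p|=1/a$.
\end{proof}

\begin{corollary}\label{cor}
Assume (\ref{eq:ass}). For every $t$, $\gamma_{N,t}$ is a convex combination of
projections onto normalized vectors of $\cE_N$. Consequently the bounds of Lemma
\ref{lm:basic} and of Propositions \ref{prop:energy} and \ref{prop:tail} hold for
expectations in the state $\gamma_{N,t}$, uniformly in $t$.
\end{corollary}

\begin{proof}
For $\lambda>E$, (\ref{eq:ass}) gives
$\tr{\bf 1}(H_N\geq\lambda N)\gamma_{N,0}\leq(E/\lambda)^m$ for every $m$, so this
trace vanishes. Thus $\gamma_{N,0}$ has its range in $\cE_N$, which is invariant
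under the evolution. Each of the bounds is preserved by convex combinations.
\end{proof}

\section{Proof of the Main Theorem}

We begin with two lemmas. The first tests the BBGKY hierarchy against a band
limited operator. The second gives a meaning to the $\delta$-function.

\begin{lemma}\label{lm:conv}
Let $J$ be band limited on $k$ particles and let $N\geq k+2$. Then
\begin{equation}\label{eq:tested}
i\partial_t\tr J\gamma^{(k)}_{N,t}=\sum_{j\leq k}\Big(\tr[J,-\Delta_j]\gamma^{(k)}_{N,t}
+\tr[J,V_{j,k+1}]\gamma^{(k+1)}_{N,t}\Big)+O(1/N).
\end{equation}
The error is uniform in $t$, and each trace on the right is bounded by $C_J$.
\end{lemma}

\begin{proof}
Multiply (\ref{eq:BBGKY}) by $J$ and take the trace. The operator $[J,-\Delta_j]$ is
band limited, hence bounded. By Corollary \ref{cor} and Lemma \ref{lm:basic},
applied to $J$ and $J^*$, we have $|\tr[J,V_{j\ell}]\gamma_{N,t}|\leq C_J$ for
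$j\leq k$ and $\ell\neq j$. The terms omitted in (\ref{eq:tested}) are of this form,
with coefficients $O(1/N)$.
\end{proof}

For an $L^1$ kernel $F$ and a band limited $J$, we let $\tr JF$ stand for
$\langle J^\top,F\rangle$, where $J^\top(\bx_k;\bx'_k)=J(\bx'_k;\bx_k)$.

\begin{lemma}\label{lm:diag}
Let $\gamma\geq0$ be an operator on $L^2(\Lambda^{k+1})$ and let $j\leq k$. Suppose
that $K=\tr S_jS_{k+1}\gamma S_{k+1}S_j$ is finite. Then
\[
F(y,z)=\gamma(\bx_k,x_j+y;\bx'_k,x_j+z)
\]
has a version which is a continuous function of $(y,z)\in\Lambda^2$ with values in
$L^1(\Lambda^k\times\Lambda^k)$, of norm at most $CK$. For band limited $J$,
\begin{equation}\label{eq:coef}
\tr Je^{ip\cdot(x_j-x_{k+1})}\gamma=\int\rd y\,e^{-ip\cdot y}\,\tr JF(y,y).
\end{equation}
\end{lemma}

\begin{proof}
Write $\gamma=\sum_\nu|\phi_\nu\rangle\langle\phi_\nu|$, so that
$\sum_\nu\|S_jS_{k+1}\phi_\nu\|^2=K$. Then
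\[
F(y,z)=\sum_\nu\phi_\nu(\bx_k,x_j+y)\,\overline{\phi_\nu(\bx'_k,x_j+z)} .
\]
Regard both factors as elements of $L^2(\Lambda^k\times\Lambda^k)$. By Lemma
\ref{lm:sob} ii), the first is continuous in $y$ and has norm at most
$C\|S_jS_{k+1}\phi_\nu\|$. The second is a translate of $\overline{\phi_\nu}$, so it
is continuous in $z$ and has norm $\|\phi_\nu\|$. By the Schwarz inequality the
series converges in $L^1$, uniformly in $(y,z)$, with the stated bound. Identity
(\ref{eq:coef}) follows term by term from the substitution $x_{k+1}=x_j+y$.
\end{proof}

\subsection{Compactness of the sequence $\Gamma_{N,t}$}

\begin{proof}[Proof of Theorem \ref{thm:main}, part i)]
By Lemma \ref{lm:conv}, each matrix element $(e_{\bq'},\gamma^{(k)}_{N,t}e_{\bq})$ is
Lipschitz in $t$, uniformly in $N\geq k+2$. It is also bounded by one. By the
Arzel\`a-Ascoli theorem and a diagonal argument, every subsequence has a further
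subsequence along which all matrix elements converge uniformly on $[0,T]$.

Let $Q$ be the finite rank projection onto momenta $|q_1|,\dots,|q_k|\leq M$, and
write $\gamma=\gamma^{(k)}_{N,t}$. The kinetic energy bound gives
$\tr(1-Q)\gamma\leq kE/M^2$, whence
\[
\|\gamma-Q\gamma Q\|_1\leq2\|(1-Q)\gamma^{1/2}\|_2\,\|\gamma^{1/2}\|_2
\leq2\sqrt{kE}/M .
\]
Since $M$ is arbitrary, the chosen subsequence is Cauchy in trace norm, uniformly in
$t$, for every $k$. Its limit is trace norm continuous in $t$, and by
(\ref{eq:metric}) the convergence holds also for $\wh\rho$. Applying this to a
subsequence that converges to a given limit point proves (\ref{eq:strong}).
\end{proof}

From now on we fix a limit point, and $N\to\infty$ along a subsequence for which
(\ref{eq:strong}) holds.

\subsection{A-priori bounds and non-triviality of the limit points}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts ii) and iii)]
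Positivity and the trace are preserved by (\ref{eq:strong}), which proves iii).
Since $B_k$ is bounded, Proposition \ref{prop:energy} and Corollary \ref{cor} give
\[
\sum_{|q_1|,\dots,|q_k|\leq M}(e_{\bq},\gamma^{(k)}_{\infty,t}e_{\bq})
\prod_{j\leq k}(1+|q_j|^2)=\lim_{N\to\infty}\tr B_k\gamma^{(k)}_{N,t}\leq(E+1)^k .
\]
As $M\to\infty$, the left side increases to the trace of the nonnegative operator
$S_1\cdots S_k\gamma^{(k)}_{\infty,t}S_k\cdots S_1$. This proves ii).
\end{proof}

\subsection{Convergence to the infinite hierarchy}

By part ii), Lemma \ref{lm:diag} applies to $\gamma^{(k+1)}_{\infty,t}$ with
$K\leq(E+1)^{k+1}$. Call the resulting function $F_{j,t}$.

\begin{proof}[Proof of Theorem \ref{thm:main}, part iv)]
The integral in (\ref{eq:D}) equals
\[
\int\rd y\,\rd z\,h_r(z-y)h_{r'}(y)F_{j,t}(y,z).
\]
The weight has integral one and bounded $L^1$ norm, and its support shrinks to
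$(0,0)$. By continuity the limit exists and equals $F_{j,t}(0,0)$. With $x'_j$ in
place of $x_j$, the function $F_{j,t}(y,z)$ is replaced by $F_{j,t}(z,y)^*$, because
$\gamma^{(k+1)}_{\infty,t}$ is self-adjoint.
\end{proof}

In particular $D^{(k)}_{j,t}$ is bounded in $L^1$, uniformly in $t$. It is
measurable in $t$, being a pointwise limit of continuous functions of $t$. So the
right side of (\ref{eq:weak}) is well defined.

\begin{proof}[Proof of Theorem \ref{thm:main}, part v)]
Fix $s\in[0,T]$, $j\leq k$ and a band limited $J$. For $N\leq\infty$ put
\[
c_N(p)=\tr Je^{ip\cdot(x_j-x_{k+1})}\gamma^{(k+1)}_{N,s}.
\]
For each $p$ we have $\wh V(ap)c_N(p)\to b\,c_\infty(p)$, by (\ref{eq:strong}) and
since $a\to0$. As $Na\to\infty$, Proposition \ref{prop:tail}, Corollary \ref{cor}
and Fatou's lemma give
\[
\sum_{|p|>R}|b\,c_\infty(p)|\leq\limsup_{N\to\infty}\sum_{|p|>R}|\wh V(ap)c_N(p)|
\leq C_JR^{-1/4}.
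\]
Hence the sequence $b\,c_\infty$ is absolutely summable, and
\[
\tr JV_{j,k+1}\gamma^{(k+1)}_{N,s}=\sum_p\wh V(ap)c_N(p)\longrightarrow
\sum_pb\,c_\infty(p).
\]
By (\ref{eq:coef}), the numbers $b\,c_\infty(p)$ are the Fourier coefficients of the
continuous function $y\mapsto b\tr JF_{j,s}(y,y)$. Their sum is therefore its value
at $y=0$, which is $b\tr JD^{(k)}_{j,s}$. Applying the same argument to $J^*$ and
taking complex conjugates, we conclude that
\[
\tr[J,V_{j,k+1}]\gamma^{(k+1)}_{N,s}\longrightarrow
b\tr J\big(D^{(k)}_{j,s}-(D^{(k)}_{j,s})^*\big).
\]
Now integrate (\ref{eq:tested}) over $[0,t]$ and let $N\to\infty$. The integrands
are bounded by Lemma \ref{lm:conv}, so dominated convergence yields (\ref{eq:weak})
with the test function $J^\top$. Thus (\ref{eq:weak}) holds for every trigonometric
polynomial.

Finally, the Fej\'er means of a function in $W^{2,\infty}(\Lambda^k\times\Lambda^k)$
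converge to it uniformly and in $W^{2,2}$. Since $\gamma^{(k)}_{\infty,s}$ is
bounded in $L^2$ and $D^{(k)}_{j,s}$ is bounded in $L^1$, uniformly in $s$, identity
(\ref{eq:weak}) extends to all such functions.
\end{proof}

\appendix

\section{Sobolev Type Inequalities}

The two inequalities below are standard; the second is a form of the bound
$\delta(x_1-x_2)\leq CS_1^2S_2^2$ of \cite{EY}. We include the proofs.

\begin{lemma}\label{lm:sob}
\begin{itemize}
\item[i)] For smooth $\psi$ on $\Lambda^N$, the function
\[
g(y)=\int\rd x_2\cdots\rd x_N\,|\psi(x_2+y,x_2,\dots,x_N)|^2
\]
satisfies $\|g\|_{L^2}\leq C\|S_1\psi\|^2$, with $C$ independent of $N$.
\item[ii)] Let $j\leq k$, and suppose $S_jS_{k+1}\phi\in L^2(\Lambda^{k+1})$. Then
$y\mapsto\phi(\bx_k,x_j+y)$ has a continuous version with values in
$L^2(\Lambda^k)$, of norm at most $C\|S_jS_{k+1}\phi\|$.
\end{itemize}
\end{lemma}

\begin{proof}
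i) By Minkowski's inequality and the embedding $W^{1,2}(\Lambda)\subset L^4(\Lambda)$,
\[
\|g\|_{L^2}\leq\int\rd x_2\cdots\rd x_N\,\|\psi(\cdot,x_2,\dots,x_N)\|_{L^4}^2
\leq C\|S_1\psi\|^2 .
\]

ii) First let $\phi$ be a trigonometric polynomial. We display only the momenta of
the variables $x_j$ and $x_{k+1}$, and put $w(q)=1+|q|^2$. The Fourier coefficient
of $\phi(\bx_k,x_j+y)$ at momentum $p$ is $\sum_qe^{iq\cdot y}\wh\phi(p-q,q)$. Its
squared modulus is at most
\[
\Big(\sum_q\frac1{w(p-q)w(q)}\Big)\sum_qw(p-q)w(q)\,|\wh\phi(p-q,q)|^2 .
\]
The first factor is bounded by $\sum_qw(q)^{-2}<\infty$. Summing over $p$ and over
the other momenta gives the bound, uniformly in $y$. For general $\phi$, this bound
shows that the partial sums of the Fourier series yield a uniformly convergent
sequence of continuous $L^2(\Lambda^k)$-valued functions of $y$. Their limit equals
$\phi(\bx_k,x_j+y)$ almost everywhere, since the partial sums converge to $\phi$ in
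$L^2(\Lambda^{k+1})$.
\end{proof}

\end{document}
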